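\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fo}{\mathcal{F}}
\newcommand{\Rot}{\mathrm{Rot}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Ho}{\mathrm{Homeo}_*(\A)}
\newcommand{\Hi}{\mathrm{Homeo}_*^\wedge(\A)}
\newcommand{\wt}{\widetilde}
\newcommand{\lead}{\rightsquigarrow}

\begin{document}
\title{The line translation theorem without closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using closed preorders on the plane and the forcing of transverse paths, we prove that the line translation theorem holds as soon as the rotation set itself, rather than its closure, lies in a Farey interval. This answers a question of B\'eguin, Crovisier and Le Roux. An area preserving example shows that it is not enough to control the periodic orbits, which answers a question of Guillou.
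\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\A=\R/\Z\times\R$ is the open annulus, with lower end $S$ and upper end $N$. We use the covering map $\pi:\R^2\to\A$, the translation $T(x,y)=(x+1,y)$ and the coordinate functions $p_1,p_2$. An \emph{essential line} of $\A$ is a properly embedded line going from $S$ to $N$, and an \emph{essential circle} is a non-contractible simple closed curve. The homeomorphisms of $\A$ isotopic to the identity form the group $\Ho$. Such a map has the \emph{intersection property} if no essential circle is disjoint from its image, and $\Hi$ is the set of maps with this property.

The aim of this paper is to remove the closure from the hypothesis of the line translation theorem, and to determine what can prevent its conclusion. We begin with the definitions.

Let $F$ be a lift of $f\in\Ho$. A positively recurrent point $z=\pi(\wt z)$ has \emph{rotation number} $\rho(F;z)\in\R$ if
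\[
\frac{p_1(F^{n_k}(\wt z))-p_1(\wt z)}{n_k}\longrightarrow\rho(F;z)
\]
whenever $n_k\to+\infty$ and $f^{n_k}(z)\to z$. These numbers form the \emph{rotation set} $\Rot(F)$. The interval $J=\,]\frac pq,\frac{p'}{q'}[$, where $p,p'\in\Z$ and $q,q'$ are positive integers, is a \emph{Farey interval} if $qp'-pq'=1$. An essential line $\gamma$ is a \emph{translation line for $J$} if $\gamma,f(\gamma),\dots,f^{q+q'-1}(\gamma)$ are pairwise disjoint and cyclically ordered like the corresponding iterates of a vertical line under a rotation with angle in $J$.

The line translation theorem provides such a line when
\[
\emptyset\ne\Cl(\Rot(F))\subset J.
\]
It was proved by B\'eguin, Crovisier and Le Roux \cite{BCL1} for area preserving maps, and by Wang \cite{W} for all $f\in\Hi$. The case of the closed annulus, which adapts a theorem of Kwapisz on the torus, is treated in \cite{BCLP}. Both proofs in the open annulus use the gap between $\Rot(F)$ and $\partial J$ to show that a certain lift is conjugate to a translation. This step fails without the gap, and it is asked in \cite[Section 3]{BCL1} whether the closure can nevertheless be removed. Our main result says that it can.

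\begin{thm}[Line translation theorem without closure]\label{thm:main}
Let $F$ be a lift of $f\in\Hi$ and let $J$ be a Farey interval. If $\emptyset\neq\Rot(F)\subset J$, then $f$ has a translation line for $J$.
\end{thm}

For $J=\,]0,1[$ this reads as follows.

\begin{cor}
If $f\in\Hi$ has a lift $F$ with $\emptyset\ne\Rot(F)\subset\,]0,1[$, then some essential line is disjoint from its image under $f$.
\end{cor}

Theorem \ref{thm:main} is an immediate consequence of a more precise alternative.

\begin{thm}\label{thm:alt}
Let $F$ be a lift of $f\in\Hi$ and let $J=\,]\frac pq,\frac{p'}{q'}[$ be a Farey interval that meets $\Rot(F)$. Assume that no periodic point has rotation number $\frac pq$ or $\frac{p'}{q'}$. Then $f$ has a translation line for $J$, or else both of the following hold:
\begin{enumerate}
\item there is an end of $\A$, every neighborhood of which contains periodic orbits of every rational rotation number in $J$;
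\item each of $\frac pq$ and $\frac{p'}{q'}$ is the rotation number of a point $z$ which is recurrent for both $f$ and $f^{-1}$, with $\rho(F^{-1};z)=-\rho(F;z)$.
\end{enumerate}
\end{thm}

By (2), Theorem \ref{thm:main} also holds for the two-sided definition of rotation numbers used in \cite{BCL1}. Property (1) cannot occur if $f$ extends to a compactification of $\A$ by two circles, since periodic orbits close to a boundary circle have nearly the rotation number of that circle. So the hypotheses of Theorem \ref{thm:alt} always give a translation line when $f$ comes from a $C^1$ diffeomorphism of the sphere fixing $N$ and $S$.

One might hope that they always do. In the closed annulus, a fixed point free homeomorphism isotopic to the identity moves off itself an essential circle or an arc joining the two boundary circles \cite{G1}. Guillou \cite[Introduction]{G2} asked for the same statement in the open annulus, with essential lines in place of arcs. The answer is negative, even for area preserving maps.

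\begin{thm}\label{thm:ex}
For every Farey interval $J$ there is a $C^\infty$ diffeomorphism $f\in\Ho$, preserving an area form of finite total area, and a lift $F$, such that $f$ has periodic points, all their rotation numbers lie in $J$, and $f$ has no translation line for $J$.
\end{thm}

A counterexample of this kind on the torus is due to Bestvina and Handel \cite{BH}. For $J=\,]0,1[$, Theorems \ref{thm:alt} and \ref{thm:ex} give an area preserving map with a fixed point free lift whose rotation set contains $0$. Whether this can happen was left open in \cite[Section 2.3]{BCL1}. Le Calvez and Tal \cite{LT2} showed that such a map must have a topological horseshoe.

Section 2 collects the tools. In Section 3 we state four lemmas, among them a necessary and sufficient condition for two Brouwer lines to be replaceable by a common one, and we deduce Theorems \ref{thm:main} and \ref{thm:alt}. The lemmas are proved in Section 4. In Section 5 we show that, for the weak rotation set, neither the closure nor the intersection property is needed. Section 6 contains the proof of Theorem \ref{thm:ex}, and the Appendix recalls the proof of a known separation lemma.

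\section{Preliminaries}

From now on, a \emph{lift} is a lift to $\R^2$ of an element of $\Ho$.

\subsection{Essential lines in $\R^2$}
A properly embedded line $\Gamma\subset\R^2$ is \emph{essential} if $p_2$ tends to $-\infty$ at one of its ends and to $+\infty$ at the other. Its complement has a left component $L(\Gamma)$ and a right component $R(\Gamma)$. We write $\Gamma<\Gamma'$ if $\Cl(L(\Gamma))\subset L(\Gamma')$. Disjoint essential lines are comparable, and lifts preserve this order.

Given $F$ and $J=\,]\frac pq,\frac{p'}{q'}[$, put
\[
\Phi=T^{-p}F^q,\qquad\Psi=T^{p'}F^{-q'},\qquad\text{so that}\quad T=\Phi^{q'}\Psi^q .
\]
We have $\Phi^a\Psi^b=T^{-m}F^n$, where $(a,b)\mapsto(m,n)=(ap-bp',aq-bq')$ is a bijection of $\Z^2$, and
\begin{equation}\label{eq:sign}
n\rho-m=a(q\rho-p)+b(p'-q'\rho)\qquad\text{for every }\rho\in J.
\end{equation}
A \emph{$J$-line} is an essential line $\Gamma\subset\R^2$ such that $\Gamma<\Phi(\Gamma)$ and $\Gamma<\Psi(\Gamma)$.

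\begin{lem}[{\cite[Proposition 4.1]{BCLP}}]\label{lem:comb}
Every $J$-line projects onto a translation line for $J$.
\end{lem}

\begin{proof}
Since $\Gamma<T(\Gamma)$, the projection is an essential line. If $0<|n|<q+q'$, then $a$ and $b$ cannot have opposite signs. By \eqref{eq:sign}, the line $T^{-m}F^n(\Gamma)$ lies strictly to the right or to the left of $\Gamma$ according as $n\rho-m$ is positive or negative.
\end{proof}

\subsection{Brouwer theory and Lyapunov functions}
Let $H$ be a fixed point free lift. By Brouwer theory (see \cite{G1}), every orbit of $H$ tends to infinity, and every point lies on the boundary of a closed topological half-plane $P$ with $H(P)\subset\Int(P)$. We need the following equivariant result of Guillou and Sauzet.

\begin{thm}[\cite{G2}]\label{thm:GS}
If $H$ is a fixed point free lift of an element of $\Hi$, then some essential line of $\A$ has a lift $\Gamma$ disjoint from $H(\Gamma)$.
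\end{thm}

We call a lift $H$ \emph{positive} if it is fixed point free and $\Gamma<H(\Gamma)$ for some lift $\Gamma$ of an essential line of $\A$. A \emph{Lyapunov function} of $H$ is a continuous $u:\R^2\to\R$ with $u\circ H\ge u$. An \emph{angle function} is a continuous $h:\R^2\to\R$ with $h\circ T=h+1$. Then $h-p_1$ is bounded on horizontal strips, so a set on which $h$ and $p_2$ are bounded is bounded.

\begin{lem}\label{lem:angle}
Let $\Gamma$ lift an essential line of $\A$, and let $H_1,\dots,H_k$ be lifts with $\Gamma<H_i(\Gamma)$. Then some angle function is a Lyapunov function of every $H_i$.
\end{lem}

\begin{proof}
Let $D$ be the closed strip between $\Gamma$ and $T(\Gamma)$. Take a continuous $h:D\to[0,1]$ equal to $0$ on $\Gamma$, and to $1$ on $T(\Gamma)$ and on the sets $D\cap\Cl(R(H_i\Gamma))$. Extend it to an angle function. For $z\in D$ we have $h(H_iz)\ge1\ge h(z)$.
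\end{proof}

The next definition is a variant of Auslander's prolongational relation \cite{Au}. Write
\[
x\lead_H y
\]
if $u(H^nx)\le u(y)$ for every $n\in\Z$ and every Lyapunov function $u$ of $H$. This relation has the following properties.
\begin{enumerate}
\item[(P1)] It is closed and transitive.
\item[(P2)] If $x\lead_Hy$, then $H^ix\lead_HH^jy$ for all $i,j\in\Z$, $y\lead_{H^{-1}}x$, and $Gx\lead_HGy$ for every homeomorphism $G$ commuting with $H$.
\item[(P3)] If $x_k\to x$, $n_k\to+\infty$ and $H^{n_k}x_k\to y$, then $x\lead_Hy$.
\item[(P4)] If $H$ is fixed point free, then $x\lead_Hx$ never holds.
\end{enumerate}
The first three follow from the definition, since $u\circ G$ is a Lyapunov function whenever $u$ is. For (P4), take a half-plane $P$ as above with $x\in\partial P$. Any continuous $u:\R^2\to[0,1]$ equal to $0$ off $\Int(P)$ and to $1$ on $H(P)$ is a Lyapunov function with $u(Hx)>u(x)$.

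\subsection{Local rotation sets}
Le Roux \cite{LR} associates to a lift $G$ of $g\in\Ho$ and to an end $e$ of $\A$ a \emph{local rotation set}. We only need a sufficient condition for membership, which is immediate from the definition. A number $r$ belongs to this set if every neighborhood of $e$ contains orbit segments of $g$, with extremities in a fixed compact subset of $\A$ and lengths tending to infinity, along which the mean horizontal displacement of $G$ tends to $r$.

\begin{thm}[{\cite{LR}; see also \cite[Section 1.3]{Co}}]\label{thm:LR}
Suppose that every essential circle in some neighborhood of $e$ meets its image under $g$, and that the local rotation set of $G$ at $e$ contains a positive number and a negative number. Then every neighborhood of $e$ contains the projection of a fixed point of $G$.
\end{thm}

\subsection{Transverse foliations and forcing}\label{ss:fol}
We use the existence of maximal isotopies \cite{BCL2} and Le Calvez's equivariant foliation theorem \cite{LC} in the following form.

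\begin{thm}\label{thm:fol}
Let $G$ be a lift of $g\in\Ho$. There is an isotopy $I=(g_t)$ from the identity to $g$, which lifts to an isotopy $(G_t)$ from the identity to $G$, with the following property. Let $U$ be the complement of the set of points fixed by all the $g_t$. Then $U$ carries an oriented topological foliation $\Fo$ such that the trajectory $I(z):t\mapsto g_t(z)$ of any $z\in U$ is homotopic in $U$, with fixed extremities, to a path $I_\Fo(z)$ positively transverse to $\Fo$.
\end{thm}

``Transverse'' will mean positively transverse. We write $I^n(z)$ and $I^n_\Fo(z)$ for the concatenations of these paths along $z,\dots,g^{n-1}(z)$. Trajectories $I(z)$ tend to an end of $\A$ when $z$ does.

The universal cover $\wt U$ of a component of $U$ is a plane. The isotopy lifts to it and defines a lift $\wt g$ of $g$ which commutes with the covering transformations. Each lifted leaf $\phi$ is a properly embedded line. It bounds two closed half-planes $\phi^-$ and $\phi^+$, labelled so that transverse paths pass from $\phi^-$ to $\phi^+$. A transverse path meets $\phi$ at most once, and
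\[
\wt g(\phi^+)\subset\Int(\phi^+),\qquad\wt g^{-1}(\phi^-)\subset\Int(\phi^-).
\]
A lifted leaf which meets a transverse path contains one of its extremities or separates them. Therefore
\begin{equation}\label{eq:meet}
\text{every leaf of $\Fo$ which meets $I^n_\Fo(z)$ also meets $I^n(z)$.}
\end{equation}

For lifted leaves, write $\alpha\xrightarrow{\,n\,}\alpha'$ if $\wt g^n(\alpha^-)\cap\alpha'^+\ne\emptyset$. Two pairs $(\alpha,\alpha')$ and $(\beta,\beta')$ \emph{cross} if $\alpha^-,\alpha'^+,\beta^-,\beta'^+$ are pairwise disjoint, and a proper path which comes from infinity in $\alpha^-$ and goes to infinity in $\alpha'^+$ has nonzero intersection number with an analogous path for $(\beta,\beta')$. This number does not depend on the paths. In particular, crossing persists when any of the four half-planes is replaced by a smaller one. The next lemma is the forcing proposition of Le Calvez and Tal \cite{LT1}.

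\begin{lem}\label{lem:forcing}
Let $m,n\geq1$. If $(\alpha,\alpha')$ and $(\beta,\beta')$ cross, $\alpha\xrightarrow{\,m\,}\alpha'$ and $\beta\xrightarrow{\,n\,}\beta'$, then $\alpha\xrightarrow{\,m+n\,}\beta'$.
\end{lem}

\begin{proof}
The sets $\wt g^m(\alpha^-)\cup\alpha'^+$ and $\beta^-\cup\wt g^{-n}(\beta'^+)$ are path connected and contain $\alpha^-\cup\alpha'^+$ and $\beta^-\cup\beta'^+$ respectively. Hence they meet. But $\alpha'^+\cap\beta^-$ is empty, and so are
\[
\wt g^m(\alpha^-)\cap\beta^-\subset\wt g^m(\alpha^-\cap\beta^-),\qquad
\alpha'^+\cap\wt g^{-n}(\beta'^+)\subset\wt g^{-n}(\alpha'^+\cap\beta'^+).
\]
So $\wt g^m(\alpha^-)$ meets $\wt g^{-n}(\beta'^+)$.
\end{proof}

\section{Proof of the line translation theorem without closure}

We fix $F$ and $J$. The proof rests on four lemmas, whose proofs occupy the next section. The first one produces $J$-lines. A preorder is \emph{closed} if its graph is closed.

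\begin{lem}\label{lem:order}
Let $\preceq$ be a closed $T$-invariant preorder on $\R^2$ such that
\begin{enumerate}
\item $z\preceq Hz$ and $Hz\not\preceq z$ for every $z\in\R^2$ and $H\in\{\Phi,\Psi\}$;
\item for every compact set $K$ there is an integer $m\ge0$ such that $T^kx\not\preceq y$ for all $x,y\in K$ and $k\ge m$.
\end{enumerate}
Then there exists a $J$-line.
\end{lem}

Call a point $y$ \emph{mixed} if there are points $x,z$ such that
\[
x\lead_\Psi y\lead_\Phi z\qquad\text{or}\qquad x\lead_\Phi y\lead_\Psi z .
\]

\begin{lem}\label{lem:criterion}
Suppose that $\Phi$ and $\Psi$ are positive. Then a $J$-line exists if and only if there is no mixed point.
\end{lem}

Say that a lift $H$ has \emph{excursions} at an end $e$ if, for every neighborhood $V$ of $e$, there is a compact set $K\subset\R^2$ and there are arbitrarily long orbit segments $z,Hz,\dots,H^nz$ contained in $\pi^{-1}(V)$ with $z,H^nz\in K$. Shortening or reversing the segments shows that this property passes to $H^k$ for every $k\ne0$.

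\begin{lem}\label{lem:exc}
Suppose that $H$ or $H^{-1}$ is positive and that $y\lead_Hz$. Then $\pi(H^ny)$ converges to an end as $n\to+\infty$, and $H$ has excursions at this end.
\end{lem}

The last lemma is the main step.

\begin{lem}\label{lem:key}
Suppose that $\Phi$ and $\Psi$ are positive and have excursions at the same end. Then properties {\rm(1)} and {\rm(2)} of Theorem \ref{thm:alt} hold.
\end{lem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:alt}]
Under the hypotheses of Theorem \ref{thm:alt}, the maps $\Phi$ and $\Psi$ are fixed point free. They lift $f^q$ and $f^{-q'}$, which have the intersection property \cite[Section 3]{W}. Apply Theorem \ref{thm:GS} to $\Phi$. If the resulting line satisfied $\Phi(\Gamma)<\Gamma$, then by Lemma \ref{lem:angle} some angle function would be a Lyapunov function of $\Phi^{-1}$. All rotation numbers would then be at most $p/q$, whereas $\Rot(F)$ meets $J$. So $\Phi$ is positive, and in the same way $\Psi$ is positive.

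Suppose that there is no translation line for $J$. By Lemmas \ref{lem:comb} and \ref{lem:criterion} there is a mixed point $y$. If $x\lead_\Psi y\lead_\Phi z$, then Lemma \ref{lem:exc} applies to $y$ with $H=\Phi$ and with $H=\Psi^{-1}$. The two ends it provides are the limits of $f^{qn}(\pi y)$ and $f^{q'n}(\pi y)$ as $n\to+\infty$. These sequences have a common subsequence, so the ends coincide. If $x\lead_\Phi y\lead_\Psi z$, we argue likewise with $\Phi^{-1}$ and $\Psi$. In both cases Lemma \ref{lem:key} applies, and Theorem \ref{thm:alt} follows.

The hypothesis of Theorem \ref{thm:main} implies those of Theorem \ref{thm:alt} and excludes property (2).
\end{proof}

\section{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{lem:order}]
For $X\subset\R^2$, let ${\uparrow}X$ and ${\downarrow}X$ be the sets of points which are respectively $\succeq$ and $\preceq$ some point of $X$. They are closed if $X$ is compact. For $n\ge1$ let $K_n=[-n,n]^2$, let $m_n$ be the integer given by (2) for $K_n$, and put
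\[
A=\bigcup_n{\uparrow}(T^{m_n}K_n),\qquad B=\bigcup_n{\downarrow}(T^{-m_n}K_n).
\]
The $n$-th term of each union misses $K_n$, so $A$ and $B$ are closed. They are disjoint, since a common point would give $T^{m_i+m_j}x\preceq y$ with $x,y\in K_{\max(i,j)}$. As $z\preceq Tz$ for all $z$, they contain respectively the connected sets
\[
A_0=\bigcup_n\,[m_n,+\infty[\,\times[-n,n],\qquad B_0=\bigcup_n\,]-\infty,-m_n]\times[-n,n].
\]

By Lemma \ref{lem:sep} in the Appendix, there is a continuous order preserving function $u_0:\R^2\to[0,1]$ equal to $1$ on $A$ and to $0$ on $B$. By (1), the same lemma applies to ${\uparrow}\{Hz\}$ and ${\downarrow}\{z\}$ for $H\in\{\Phi,\Psi\}$. It gives a function with $u\circ H>u$ near $z$. So there are continuous order preserving functions $u_i:\R^2\to[0,1]$, $i\ge1$, such that
\[
u=u_0+\sum_{i\ge1}2^{-i-2}u_i
\]
satisfies $u\circ\Phi>u$ and $u\circ\Psi>u$ everywhere. Moreover $u\le\frac14$ on $B$ and $u\ge1$ on $A$. Approximating $u$ in the fine topology, we find a smooth $v$ with $|v-u|<\frac18$, $v\circ\Phi>v$ and $v\circ\Psi>v$. Fix a regular value $c\in\,]\frac38,\frac78[$ of $v$.

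Let $O$ be the component of $\{v<c\}$ containing $B_0$. Its boundary is a locally finite union of disjoint circles and properly embedded lines. Each of these curves separates the plane, so one of them, say $\Gamma$, separates $O$ from $A_0$. Both sides of $\Gamma$ are unbounded, so $\Gamma$ is a line. It meets every horizontal line, and it meets every horizontal strip $\R\times[-n,n]$ in a compact set. Hence $\Gamma$ is essential and $O\subset L(\Gamma)$.

For $H\in\{\Phi,\Psi\}$, the connected set $H^{-1}(\Cl(O))$ lies in $\{v<c\}$. It meets $B_0$, because $H$ commutes with $T$. So it lies in $O$, and $H^{-1}(\Gamma)<\Gamma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:criterion}]
Suppose that there is a $J$-line. By Lemma \ref{lem:angle}, some angle function $h$ is a Lyapunov function of both $\Phi$ and $\Psi$. If $x\lead_\Psi y\lead_\Phi z$, then for every $n$,
\[
h(z)\ge h(\Phi^{q'n}y)=n+h(\Psi^{-qn}y)\ge n+h(x),
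\]
which is absurd. The other kind of mixed point is excluded symmetrically.

Conversely, suppose that there is no mixed point. Write $x\preceq y$ if, for some integers $a,b\ge0$, one of the following holds:
\[
\text{(i) }\ \Phi^a\Psi^bx=y,\qquad\text{(ii) }\ \Phi^a\Psi^bx\lead_\Phi y,\qquad\text{(iii) }\ \Phi^a\Psi^bx\lead_\Psi y.
\]
This relation is reflexive, and invariant under $\Phi$, $\Psi$ and $T$. It is transitive by (P1) and (P2), because a composition of (ii) and (iii), in either order, would produce a mixed point.

We claim that, for $x,y$ in a given compact set,
\begin{equation}\label{eq:bounds}
\text{$\min(a,b)$ is bounded in (i), $b$ is bounded in (ii), $a$ is bounded in (iii).}
\end{equation}
Let $h$ be an angle function which is a Lyapunov function of $\Phi$. Write $b=qn+r$ with $0\le r<q$, so that
\[
\Phi^a\Psi^b=T^n\Phi^{a-q'n}\Psi^r.
\]
In case (ii), and in case (i) with $qa\ge q'b$, we get $n+h(\Psi^rx)\le h(y)$. This bounds $b$. In the remaining cases the symmetric argument bounds $a$.

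Since $T^k=\Phi^{q'k}\Psi^{qk}$, condition (2) of Lemma \ref{lem:order} follows from \eqref{eq:bounds}.

To see that $\preceq$ is closed, let $x_k\preceq y_k$ with $x_k\to x$ and $y_k\to y$. We may assume that the same case occurs for all $k$, with exponents $a_k,b_k$. In case (ii) we may take $a_k=0$ by (P2), and $b_k$ constant by \eqref{eq:bounds}, so $x\preceq y$ by (P1). Case (iii) is symmetric. In case (i) we may assume that one of the exponents is constant. The limit then satisfies (i) if the other exponent is bounded, and (ii) or (iii) by (P3) if it is not.

Finally, suppose that $\Phi z\preceq z$. Then one of (i)--(iii) holds with $x=y=z$ and $a\ge1$. By iteration it holds with exponents $(na,nb)$ for all $n\ge1$. By \eqref{eq:bounds}, we are in case (i) or (ii), and $b=0$. So $z$ is periodic for $\Phi$ or $z\lead_\Phi z$, and both are impossible. In the same way $\Psi z\not\preceq z$. Lemma \ref{lem:order} now gives a $J$-line.
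\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exc}]
Let $h$ be a Lyapunov function of $H$ such that $h$ or $-h$ is an angle function. For $n\ge0$ we have $h(y)\le h(H^ny)\le h(z)$, while $H^ny\to\infty$. So $|p_2(H^ny)|\to\infty$. As the projection of $H$ fixes both ends, $\pi(H^ny)$ converges to one of them, say $S$.

Suppose that $H$ has no excursions at $S$. Then there is a half-plane $W=\{p_2<b\}$ such that, for every compact $K$,
\begin{equation}\label{eq:noexc}
\text{orbit segments in $W$ with extremities in $K$ have bounded length.}
\end{equation}
Replacing $y$ by an iterate, we assume that its forward orbit lies in $W$. Put $c=h(z)+1$.

We claim that $y$ has a compact neighborhood $D$ such that the forward orbit of any $w\in D$ stays in $W$ as long as $h\le c$. Otherwise there are points $w_k\to y$ whose first exit time $n_k$ from $W$ satisfies $h(H^{n_k}w_k)\le c$. Then $n_k\to\infty$. The points $H^{n_k-1}w_k$ lie in $W\setminus H^{-1}(W)$, where $p_2$ is bounded, and $h$ is bounded on them. This contradicts \eqref{eq:noexc}.

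By the claim and \eqref{eq:noexc}, the family $(H^n(D))_{n\ge0}$ is locally finite in $\{h<c\}$. Choose $n_0\geq0$ with $z\notin H^n(D)$ for $n\ge n_0$. Let $\chi:\R^2\to[0,1]$ be continuous and supported in $D$, with $\chi(y)=1$. Let $\vartheta:\R\to[0,1]$ be continuous and nondecreasing, with $\vartheta(c-1)=0$ and $\vartheta(c-\frac12)=1$. The function
\[
u=\max\Big(\vartheta\circ h,\ \sup_{n\ge n_0}\chi\circ H^{-n}\Big)
\]
is continuous on $\{h<c\}$ and equal to $1$ on $\{h>c-\frac12\}$, and $u\circ H\ge u$. So it is a Lyapunov function. But $u(H^{n_0}y)=1$ and $u(z)=0$, which contradicts $y\lead_Hz$.
\end{proof}

The proof of Lemma \ref{lem:key} needs two more lemmas. The first says that leaves near an end are small when periodic orbits turn both ways around that end.

\begin{lem}\label{lem:small}
In the setting of Theorem \ref{thm:fol}, suppose that every neighborhood of $S$ contains periodic orbits of $g$ with rotation numbers $\frac12$ and $-\frac12$ for $G$. Then for every neighborhood $V$ of $S$ there is a neighborhood $W$ of $S$ such that every leaf which meets $W$ lies in $V$.
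\end{lem}

\begin{proof}
We work in the sphere $\A\cup\{N,S\}$. For a loop $c$ in $\A$ and a point $a\notin c$, let $\delta_c(a)$ be the intersection number with $c$ of a path from $N$ to $a$. We choose the sign so that $\delta_\Lambda$ is nondecreasing along the leaves when $\Lambda$ is a transverse loop.

Call $a\in\A$ \emph{inward} if there are $a_j\to a$ and $b_j\to S$ with $b_j$ on the positive half-leaf of $a_j$. Define \emph{outward} points in the same way with negative half-leaves. If the lemma fails, there is an inward or an outward point.

\smallskip
\noindent\emph{Step 1. An inward point belongs to $U$, and its negative half-leaf accumulates on $S$. An outward point belongs to $U$, and its positive half-leaf accumulates on $S$.}

The two assertions are symmetric. Let $a$ be an inward point contradicting the first. Choose a disk around $S$ which avoids $N$, $a$ and, if $a\in U$, the negative half-leaf of $a$. By hypothesis there is a periodic point $w\in U$, of some period $d$, such that the loop $c=I^d(w)$ lies in this disk and $\delta_c(S)<0$. Put $\Lambda=I^d_\Fo(w)$. The loops $c$ and $\Lambda$ are homotopic in $U$, so $\delta_\Lambda=\delta_c$ outside $U$. In particular $\delta_\Lambda(S)<0$.

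If $a\notin U$, then $\delta_\Lambda(a)=\delta_c(a)=0$. If $a\in U$, the points of its negative half-leaf are inward too, so we may assume $a\notin\Lambda$. Let us show that $\delta_\Lambda(a)\ge0$. The loop $\Lambda c^{-1}$ bounds a singular disk in $U$, which we lift to $\wt U$. Up to a sign convention, $\delta_\Lambda(a)-\delta_c(a)$ is the degree of this disk at $a$, that is, the sum of the degrees of the lifted disk at the lifts $\wt a$ of $a$. Each term is the intersection number of the lifted loop with a ray from infinity to $\wt a$. We take for this ray the negative half-leaf of $\wt a$. It avoids the lift of $c$ and meets the lift of $\Lambda$ positively. So $\delta_\Lambda(a)\ge\delta_c(a)=0$.

In both cases we get, for large $j$, the contradiction
\[
0\le\delta_\Lambda(a)=\delta_\Lambda(a_j)\le\delta_\Lambda(b_j)=\delta_\Lambda(S)<0 .
\]

\smallskip
\noindent\emph{Step 2. If the lemma fails, some leaf converges to $S$ in both directions.}

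By Step 1, an inward point is outward and conversely, and its leaf $\phi$ accumulates on $S$ in both directions. Suppose that $\phi$ has an $\alpha$-limit or $\omega$-limit point in $\A$. This point is inward, hence in $U$, so $\phi$ meets a small transversal twice. As in the Poincar\'e--Bendixson theorem, an arc of $\phi$ and an arc of the transversal form a Jordan curve in $\A$ which separates the two tails of $\phi$. This is impossible, since both tails accumulate on $S$. So both limit sets of $\phi$, being connected, equal $\{S\}$.

\smallskip
\noindent\emph{Step 3. No such leaf exists.}

Otherwise $\phi\cup\{S\}$ bounds an open disk $D\subset\A$. Transverse paths cross $\phi$ in one direction only, so $g_1(D)\subset D$, where $g_1$ is $g$ or $g^{-1}$. Let $G_1$ be the corresponding lift. It maps each component of $\pi^{-1}(D)$ into its translate by a fixed integer. So periodic orbits in $D$ have integer rotation numbers.

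By the Schoenflies theorem, $S$ has neighborhoods $W\subset W'$ in $\A$, with $g_1^{-1}(W)\subset W'$, such that $W\setminus D$ and $W'\setminus D$ are topological half-strips. We have $g_1^{-1}(W\setminus D)\subset W'\setminus D$. Write $X_i=T^i(X_0)$ for the components of $\pi^{-1}(W\setminus D)$, and $X'_i\supset X_i$ for those of $\pi^{-1}(W'\setminus D)$. There is an integer $m$ with $G_1^{-1}(X_i)\subset X'_{i+m}$ for all $i$. So periodic orbits in $W\setminus D$ have integer rotation numbers too.

A periodic orbit lies in $D$ or avoids $D$. Hence no periodic orbit in $W$ has rotation number $\frac12$, contrary to the hypothesis.
\end{proof}

The second lemma turns finite concatenations of excursions into a recurrent orbit.

\begin{lem}\label{lem:erg}
Let $H$ be a lift of $g\in\Ho$, and let $h$ be an angle function which is a Lyapunov function of $H$. Let $K\subset\R^2$ be compact, let $C\ge1$ be an integer, and let $(m_k)_{k\ge1}$ be positive integers tending to infinity. Suppose that for every word $k_1\dots k_\ell$ there are $z_0,\dots,z_\ell\in K$ and integers $r_1,\dots,r_\ell\ge-C$ with $\sum_ir_i\le C\ell$ and
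\begin{equation}\label{eq:rel}
m_{k_i}+r_i\ge0,\qquad H^{m_{k_i}+r_i}(z_{i-1})=T^{r_i}(z_i)
\end{equation}
for $1\le i\le\ell$. Then there is a point $z$ such that $\pi(z)$ is recurrent for both $g$ and $g^{-1}$, and $h(H^nz)/n\to0$ as $n\to\pm\infty$.
\end{lem}

\begin{proof}
Choose a probability $\nu$ on $\Z_{\ge1}$ with $\sum_km_k\nu(k)=\infty$, and choose data as above for every word. We define a probability $P_\ell$ on the space $(K\times\Z_{\ge1}\times\Z_{\ge-C})^\Z$ of sequences $(z_i,k_i,r_i)$ as follows. Draw $k_1,\dots,k_\ell$ independently with law $\nu$, and place the corresponding triples at positions $1,\dots,\ell$. Fill the other positions with a fixed triple whose last entry is $-C$. Then shift a uniformly chosen position in $\{1,\dots,\ell\}$ to the origin.

For each fixed $i$, the mean of $r_i+C\ge0$ under $P_\ell$ is at most $2C$, and the law of $k_i$ tends to $\nu$. So the sequence $(P_\ell)$ is tight. Let $P$ be a limit point. It is shift invariant, the $k_i$ are independent with law $\nu$ under $P$, and $r_0$ is integrable. For each $i\in\Z$, condition \eqref{eq:rel} defines a closed set whose $P_\ell$-measure tends to $1$. So \eqref{eq:rel} holds $P$-almost surely for all $i$.

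Define $R_i$ and $s_i$ by $R_0=s_0=0$, $R_i-R_{i-1}=r_i$ and $s_i-s_{i-1}=m_{k_i}+r_i$. Then $H^{s_i}z_0=T^{R_i}z_i$. By Birkhoff's theorem and the law of large numbers, almost surely $R_i=O(|i|)$ and $s_i/i\to+\infty$ as $i\to\pm\infty$. By Poincar\'e's theorem, almost surely $z_i$ accumulates on $z_0$ both as $i\to+\infty$ and as $i\to-\infty$. So $\pi(z_0)$ is recurrent in both directions. Finally, if $s_i\le n\le s_{i+1}$, then
\[
h(z_i)+R_i\le h(H^nz_0)\le h(z_{i+1})+R_{i+1}.
\]
Hence $h(H^nz_0)=O(|i|)=o(|n|)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
We may assume that the end is $S$. We start with a remark on any positive lift $H$ with excursions at $S$. Taking excursions inside $\{p_2\le0\}$ and passing to a subsequence, we obtain
\begin{equation}\label{eq:exc}
y_k\to y,\qquad n_k\to+\infty,\qquad H^{n_k}y_k\to x,
\end{equation}
where the forward orbit of $y$ and the backward orbit of $x$ lie in $\{p_2\le0\}$. By (P3), (P2) and Lemma \ref{lem:exc},
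\begin{equation}\label{eq:toS}
\pi(H^ny)\to S\quad\text{and}\quad\pi(H^{-n}x)\to S\qquad\text{as }n\to+\infty .
\end{equation}

\smallskip
\noindent\emph{Step 1. Periodic orbits.}
Let $a/b\in J$ with $b\ge1$. An essential circle close to $S$ and disjoint from its image under $f^b$ would bound a small neighborhood of $S$ which is forward or backward invariant under $f^b$. This is incompatible with \eqref{eq:exc} and \eqref{eq:toS} for $H=\Phi^b$: for large $k$, the orbit of $\pi(y_k)$ enters this neighborhood and then leaves it. Moreover, the excursions of $\Phi^b$ and $\Psi^{-b}$ show that the local rotation set of $T^{-a}F^b$ at $S$ contains $b\frac pq-a<0$ and $b\frac{p'}{q'}-a>0$. Property (1) follows from Theorem \ref{thm:LR}.

\smallskip
Replacing $F$ by $F^{-1}$ and $J$ by $-J$ exchanges $\Phi$ and $\Psi$. So it is enough to prove (2) for $p/q$. From now on,
\[
g=f^{2qq'},\qquad H=\Phi^{2q'},\qquad G=T^{-1}H,
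\]
and we fix data \eqref{eq:exc} for this $H$. The interval $J$ of rotation numbers for $F$ corresponds to $]-1,1[$ for $G$. Let $I$ and $\Fo$ be given by Theorem \ref{thm:fol} for $G$. By Step 1, Lemma \ref{lem:small} applies.

\smallskip
\noindent\emph{Step 2. A periodic loop crossed in both directions.}
Fix $b_0<\min(p_2(x),p_2(y))$. By Lemma \ref{lem:small} and \eqref{eq:meet}, there is a periodic point $w$ of $g$, of some period $d$ and rotation number $\frac12$ for $G$, such that the leaves which meet $\Lambda=I^d_\Fo(w)$ lie below height $b_0$. By Lemma \ref{lem:small} again, these leaves lie in a band $\mathcal B=\R/\Z\times\,]b_1,b_0[$. By \eqref{eq:toS}, we can choose $M$ such that $g^M(\pi y)$ and $g^{-M}(\pi x)$ lie below height $b_1$. The transverse paths
\[
\sigma=I^M_\Fo(\pi y),\qquad\sigma'=I_\Fo^M(g^{-M}(\pi x))
\]
cross $\mathcal B$, the first downwards and the second upwards.

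It follows that the lifts to $\R^2$ of the leaves contained in $\mathcal B$ have uniformly bounded diameter. Indeed, consider an arc of such a lift whose extremities are far enough apart. Some lift of $\sigma$ and some lift of $\sigma'$ lie strictly between the vertical lines through these extremities. The intersection numbers of the arc with these two paths are nonzero and have opposite signs, which contradicts transversality.

Let $\wt U$ be the universal cover of the component of $U$ containing $\Lambda$. This component contains $\sigma$ and $\sigma'$, since they meet $\Lambda$. Lift the map $\wt U\to\A$ to $\varpi:\wt U\to\R^2$. Then $\varpi\wt g=G\varpi$, and for each covering transformation $\theta$ there is an integer $\deg\theta$ with $\varpi\theta=T^{\deg\theta}\varpi$. Lift $\Lambda$ to a transverse line $\wt\Lambda:\R\to\wt U$, parametrized so that
\[
\wt\Lambda(t+1)=\tau\wt\Lambda(t)\quad(t\in\R),\qquad\wt g^d\wt\Lambda(i)=\wt\Lambda(i+1)\quad(i\in\Z).
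\]
Here $\tau$ is a covering transformation with $\deg\tau\ne0$. Let $\phi_t$ be the leaf through $\wt\Lambda(t)$. The sets $\varpi(\phi_t)$ have bounded diameter and go to infinity with $|t|$. So a compact subset of $\wt U$ meets $\phi_t$ only for bounded $t$.

The intersection number of $\sigma$ with $\Lambda$ is nonzero. Hence $\sigma$ has a lift $\wt\sigma$ whose extremities $\wt y$ and $\wt g^M\wt y$ lie on different sides of $\wt\Lambda$. Let $\alpha$ and $\alpha'$ be their leaves. They do not meet $\wt\Lambda$, because the extremities of $\sigma$ are outside $\mathcal B$. As $\wt\Lambda$ meets $\wt\sigma$, it avoids $\alpha^-\cup\alpha'^+$, and then so does every $\phi_t$. Take a large integer $L$ and put
\[
E=\phi_{-L},\qquad E'=\phi_L=\tau^{2L}E .
\]
The connected set $\alpha^-\cup\wt\sigma\cup\alpha'^+$ avoids $E\cup E'$ and meets $\wt\Lambda(]-L,L[)$. So it avoids $E^-\cup E'^+$. Since $\wt\Lambda$ separates $\alpha^-$ from $\alpha'^+$, the pairs $(\alpha,\alpha')$ and $(E,E')$ cross.

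In the same way, $\sigma'$ has a lift with extremities $\wt g^{-M}\wt x$ and $\wt x$, whose leaves $\beta$ and $\beta'$ are such that $(\beta,\beta')$ and $(E,E')$ cross, provided that $L$ is large enough.

\smallskip
\noindent\emph{Step 3. Concatenation of excursions.}
Lift $\pi(y_k)$ to points $\wt y_k\to\wt y$. Write $\wt g^{n_k}\wt y_k=\theta_k\wt x_k$, where $\theta_k$ is a covering transformation and $\wt x_k\to\wt x$. After discarding finitely many $k$, we have $n_k>2M+2$ and
\[
\wt g^{-1}\wt y_k\in\alpha^-,\quad\wt g^{M+1}\wt y_k\in\alpha'^+,\quad\wt g^{-M-1}\wt x_k\in\beta^-,\quad\wt g\,\wt x_k\in\beta'^+ .
\]
So the transverse trajectory of $\wt y_k$ meets $\alpha,\alpha',\theta_k\beta,\theta_k\beta'$ in this order. Put $\eta_k=\theta_k\tau^{2L}$. Since $E^-$ avoids $\alpha'^+$ and $\beta^-$ avoids $E'^+$, we get
\begin{equation}\label{eq:nest}
\alpha\xrightarrow{\,n_k+2\,}\theta_k\beta',\qquad\theta_k\beta'^+\subset\alpha'^+,\qquad E^-\subset\alpha'^-\subset\theta_k\beta^-\subset\eta_kE^- .
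\end{equation}
Because $G^{n_k}=T^{-n_k}H^{n_k}$, \eqref{eq:exc} shows that $\deg\theta_k+n_k$ is constant for large $k$. Put $m_k=-\deg\eta_k$. Discarding finitely many more $k$, we may assume that $m_k\ge1$ and that
\[
n_k+2+4Ld=m_k+C_0
\]
for a constant $C_0$.

Given a word $k_1\dots k_\ell$, define for $0\le i\le\ell$
\[
\Theta_i=\eta_{k_1}\cdots\eta_{k_i},\qquad t_i=2Ld+\sum_{j=1}^i(m_{k_j}+C_0).
\]
By \eqref{eq:nest}, the half-planes $\Theta_iE^-$ increase with $i$. We prove by induction that
\begin{equation}\label{eq:ind}
E\xrightarrow{\,t_i\,}\Theta_iE' .
\end{equation}
The orbit of $\wt\Lambda(-L)$ gives the case $i=0$, and also $E\xrightarrow{\,4Ld\,}\tau^{2L}E'$. Assume \eqref{eq:ind} for $i-1$, and write $\Theta=\Theta_{i-1}$, $k=k_i$. The pairs
\[
(E,\Theta E')\quad\text{and}\quad(\Theta\alpha,\Theta\theta_k\beta')
\]
cross, since by \eqref{eq:nest} they come from $\Theta(E,E')$ and $\Theta(\alpha,\alpha')$ by shrinking half-planes. Lemma \ref{lem:forcing} gives $E\xrightarrow{\,t_{i-1}+n_k+2\,}\Theta\theta_k\beta'$. The pairs
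\[
(E,\Theta\theta_k\beta')\quad\text{and}\quad(\Theta\theta_kE,\Theta\theta_k\tau^{2L}E')
\]
cross too, since they come in the same way from $\Theta\theta_k(\beta,\beta')$ and $\Theta\theta_k(E,E')$. A second application of Lemma \ref{lem:forcing} gives \eqref{eq:ind} for $i$.

\smallskip
\noindent\emph{Step 4. The recurrent point.}
The set
\[
K=\bigcup_{t\in[0,1]}G_t^{-1}\big(\Cl(\varpi(E))\big)
\]
is compact and does not depend on the word. By \eqref{eq:ind}, there is $\wt z\in E^-$ with $\wt g^{t_\ell}\wt z\in\Theta_\ell E'^+$. Let $s_i$ be the largest integer with $\wt g^{s_i}\wt z\in\Theta_iE^-$. Then $0\le s_0\le\dots\le s_\ell<t_\ell$. The trajectory of $\wt g^{s_i}\wt z$ under the lifted isotopy meets $\Theta_iE$, so
\[
z_i=T^{m_{k_1}+\dots+m_{k_i}}G^{s_i}(\varpi\wt z)\in K .
\]
The integers $r_i=s_i-s_{i-1}-m_{k_i}$ satisfy \eqref{eq:rel}, and $\sum_ir_i\le2Ld+C_0\ell$. Let $h$ be an angle function which is a Lyapunov function of $H$. By \eqref{eq:rel},
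\[
r_i\ge h(z_{i-1})-h(z_i)\ge\min_Kh-\max_Kh .
\]
So Lemma \ref{lem:erg} applies. Let $z$ be the point it provides.

Suppose that $|n|\to\infty$ along a sequence for which $f^n(\pi z)\to\pi z$. Write $n=2qq'l+j$ with $0\le j<2qq'$. The points $\pi(H^lz)$ stay in a compact set, so $p_1(H^lz)=h(H^lz)+O(1)=o(|l|)$. Since $F^n=T^{2pq'l}F^jH^l$, we get $p_1(F^nz)/n\to p/q$. This proves (2).
\end{proof}

\section{The weak rotation set and the intersection property}

The \emph{weak rotation set} $\Rot_{\rm weak}(F)\subset[-\infty,+\infty]$ consists of the limits of
\[
\frac{p_1(F^{n_k}z_k)-p_1(z_k)}{n_k},
\]
where $n_k\to+\infty$ and the points $\pi(z_k)$ and $\pi(F^{n_k}z_k)$ stay in some compact subset of $\A$. Wang \cite[Section 5]{W} gives a version of the line translation theorem for this set when $f\in\Hi$. Lemma \ref{lem:order} shows that the intersection property is not needed here.

\begin{thm}
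Let $F$ be a lift of any $f\in\Ho$. If the possibly empty set $\Rot_{\rm weak}(F)$ is contained in a Farey interval $J$, then $f$ has a translation line for $J$.
\end{thm}

\begin{proof}
Let $K\subset\R^2$ be compact. We claim that $\Phi^a\Psi^b(K)$ meets $K$ for only finitely many pairs $a,b\ge0$. Write $\Phi^a\Psi^b=T^{-m}F^n$. Each $n$ allows finitely many $m$, so otherwise there is a sequence of such pairs with $|n|\to\infty$. Every limit point of $m/n$ belongs to $\Rot_{\rm weak}(F)$; if $n<0$, we use the inverse map to see this. But $m/n\notin J$ by \eqref{eq:sign}, and $J$ is open. This proves the claim.

Write $x\preceq y$ if $y=\Phi^a\Psi^bx$ for some $a,b\ge0$. By the claim, this preorder is closed and satisfies condition (2) of Lemma \ref{lem:order}. It satisfies (1), because a fixed point of $\Phi^a\Psi^b$ with $(a,b)\ne(0,0)$ would be fixed by all powers of this map, contrary to the claim. We conclude by Lemmas \ref{lem:order} and \ref{lem:comb}.
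\end{proof}

\section{An area preserving example}

We prove Theorem \ref{thm:ex} by building a mixed point. One orbit will climb to $N$ without turning. Nearby orbits will follow it for a long time and then come back, some with mean rotation close to $0$ and others with mean rotation close to $1$.

We use the area form $\omega=\varrho\,dx\wedge dy$, where $\varrho=1/(1+y^2)$.

\begin{lem}\label{lem:bump}
Let $w\in\R^2\setminus\{0\}$ and $\varepsilon>0$. For every small $r>0$ there is a smooth $T$-equivariant family $(Y_P)_{P\in\R^2}$ of vector fields preserving $\omega$, such that $Y_P$ is supported in the disk of radius $r$ about $P$, $Y_P(P)=w$, and all values of $Y_P$ are within $\varepsilon$ of the segment $[0,w]$.
\end{lem}

\begin{proof}
Take linear coordinates $(s,t)$ in which $w=(1,0)$, and consider the divergence free field $Y=(\chi(s)\kappa'(t),-\chi'(s)\kappa(t))$. Here $\chi$ and $\kappa$ are smooth with compact support, $0\le\chi\le1=\chi(0)$, $\kappa(0)=0$ and $\kappa'\le1=\kappa'(0)$. We can make $|\kappa|$ and the negative part of $\kappa'$ so small that the values of $Y$ are within $\varepsilon/2$ of $[0,w]$. For small $\lambda>0$, put
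\[
Y_P(z)=\frac{\varrho(P)}{\varrho(z)}\,Y\Big(\frac{z-P}\lambda\Big).
\]
This family has the required properties, because $\log\varrho$ is Lipschitz.
\end{proof}

We call $Y_P$ a \emph{$w$-bump} at $P$.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
\emph{Step 1. The allowed displacements.} Put
\begin{gather*}
V_0=(\tfrac12,0),\quad V_1=(0,1),\quad V_2=(0,-1),\quad V_3=(2,-1),\\
w=(\tfrac12,-1),\quad w'=(1,-\tfrac32).
\end{gather*}
Let $\Delta$ be the triangle with vertices $V_1,V_2,V_3$; it contains $V_0$. The open sector $\Omega=\{x>0,\ x+y<1\}$ contains $V_0$ and no point of $\Z\times\{0\}$, and its closure contains $\Delta$. The compact sets
\[
Z_0=\bigcup_{i=1}^3[V_0,V_i]\cup\big(\tfrac1{36}V_0+\tfrac{35}{36}\Delta\big),\qquad Z=Z_0+\big([0,w]\cup[0,w']\big)
\]
lie in $\Omega\cup\{V_1,V_2,V_3\}$. Fix $\varepsilon\in\,]0,\frac12[$ such that the distance from $Z$ to $\Z\times\{0\}$ exceeds $2\varepsilon$. All bumps below use this $\varepsilon$ and have radius less than $\frac1{12}$.

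\smallskip
\noindent\emph{Step 2. Three orbits.} Call \emph{marked} the points of
\[
\mathcal P_1=\Z\times\Z_{\ge1},\qquad\mathcal P_2=\mathcal P_1+(\tfrac12,0),\qquad\mathcal P_3=\mathcal P_1+(0,\tfrac12).
\]
At each time $t\in[0,1]$, the points $P+tV_i$ with $P\in\mathcal P_i$ are more than $\frac13$ apart. Indeed, for points of different types, one of $x$, $y$, $x+y$ differs by $\frac12$ modulo $1$. Let $X_t$ be the sum of the constant field $V_0$ and of $(V_i-V_0)$-bumps at these points. Let $F_0$ be its time-one map. It preserves $\omega$, commutes with $T$, and satisfies $F_0(P)=P+V_i$ for $P\in\mathcal P_i$.

The displacement $F_0(z)-z$ is always within $\varepsilon$ of $Z_0$. If the trajectory of $z$ visits at most one of the moving disks, its velocity stays within $\varepsilon$ of a single segment $[V_0,V_i]$. Otherwise it crosses a gap of width at least $\frac16$ at relative speed at most $6$, so it spends time at least $\frac1{36}$ with velocity $V_0$. The rest of the time its velocity is within $\varepsilon$ of $\Delta$.

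\smallskip
\noindent\emph{Step 3. Connections.} For $k\ge1$, let $w_k=w$ if $k$ is even and $w_k=w'$ if $k$ is odd. The segment from $(0,4k)$ to $(0,4k)+w_k$ joins $\mathcal P_1$ to $\mathcal P_2$ or to $\mathcal P_3$, and contains no other marked point. We choose inductively a point $Q_k=(\zeta_k,4k)$ and a diffeomorphism $\Xi_k$ whose support contains no marked point. For $\zeta_k=0$, the points
\begin{equation}\label{eq:pts}
F_0^{-j}(Q_k)\quad(1\le j\le4k-1),\qquad F_0^j(Q_k+w_k)\quad(1\le j\le4k-3)
\end{equation}
are marked, and they avoid the segment $[Q_k,Q_k+w_k]$ and its translates by powers of $T$. Take $\zeta_k>0$ so small that these points move by less than $1/k$, still avoid these segments, and avoid the supports of $\Xi_1,\dots,\Xi_{k-1}$. For small $\zeta_k>0$ the segments contain no marked point.

Let $\Xi_k$ be the time-one map of the sum of $w_k$-bumps at the points $T^m(Q_k+tw_k)$, $m\in\Z$. Then $\Xi_k(Q_k)=Q_k+w_k$. We take the radius so small that the support of $\Xi_k$ lies in $\{4k-2<y<4k+1\}$ and avoids the marked points and the points \eqref{eq:pts}. Later supports lie above the points \eqref{eq:pts}.

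The supports of the $\Xi_k$ are disjoint. Let $\Xi$ be the product of these maps and put $F_1=\Xi\circ F_0$. This is a smooth lift which preserves $\omega$, and it is the translation by $V_0$ on $\{y\le-1\}$. Its displacement is within $2\varepsilon$ of $Z$, so $F_1$ and $TF_1^{-1}$ are fixed point free. Put $z_k=F_0^{-(4k-1)}(Q_k)$ and $n_k=8k-4$. By construction $F_1^{n_k}(z_k)=F_0^{4k-3}(Q_k+w_k)$. Therefore $z_k\to(0,1)$ and
\begin{equation}\label{eq:two}
F_1^{n_k}(z_k)\to(\tfrac12,2)\ \ (k\text{ even}),\qquad(T^{-1}F_1)^{n_k}(z_k)\to(-1,\tfrac32)\ \ (k\text{ odd}).
\end{equation}

\smallskip
\noindent\emph{Step 4. Conclusion.} Given $J$, let $B(x,y)=(x/(qq'),y)$ and
\[
F=B\,T^{pq'}F_1\,B^{-1}.
\]
This map lifts a diffeomorphism $f\in\Ho$ preserving $\omega$, so $f\in\Hi$. On $\{y\le-1\}$, it is the translation by the midpoint of $J$. Using $B^{-1}TB=T^{qq'}$, we find
\[
\Phi=B\,F_1^q\,B^{-1},\qquad\Psi=B\,(TF_1^{-1})^{q'}B^{-1}.
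\]
These maps are fixed point free, since a fixed point free lift has no periodic point. As in Section 3, they are positive. By Lemma \ref{lem:angle}, all periodic points of $f$ then have their rotation numbers in $J$.

In \eqref{eq:two}, pass to subsequences on which $n_k$ is constant modulo $qq'$. By (P3) and (P2), the point $B(0,1)$ is mixed. So there is no $J$-line, by Lemma \ref{lem:criterion}.

Finally, a translation line would be disjoint from its images under $f^q$ and $f^{q'}$. A lift $\Gamma$ of it would be disjoint from $\Phi(\Gamma)$ and $\Psi(\Gamma)$. Both $\Phi$ and $\Psi$ are translations to the right on $\{y\le-1\}$, so Lemma \ref{lem:angle} excludes $\Phi(\Gamma)<\Gamma$ and $\Psi(\Gamma)<\Gamma$. Thus $\Gamma$ would be a $J$-line, a contradiction.
\end{proof}

\section{Appendix}

The following lemma combines Nachbin's separation theorem \cite{Na} with a result of Minguzzi \cite{Mi}. We include the short proof in the case we use. A set $X$ is \emph{upper} if ${\uparrow}X=X$, and \emph{lower} if ${\downarrow}X=X$.

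\begin{lem}\label{lem:sep}
Let $\preceq$ be a closed preorder on $\R^2$. Let $A$ be a closed upper set and $B$ a closed lower set disjoint from $A$. Then there is a continuous order preserving function $u:\R^2\to[0,1]$ equal to $1$ on $A$ and to $0$ on $B$.
\end{lem}

\begin{proof}
Put $A_1=A$ and $B_1=B$. Given $A_n$ and $B_n$, take a compact neighborhood $C$ of $A_n\cap[-n,n]^2$ disjoint from $B_n$, and put $A_{n+1}=A_n\cup{\uparrow}C$. This is a closed upper set disjoint from $B_n$. Enlarge $B_n$ in the same way to a closed lower set $B_{n+1}$ disjoint from $A_{n+1}$. Then $\bigcup A_n$ and $\bigcup B_n$ are disjoint and open, and respectively upper and lower.

So, between a closed lower set and an open lower set containing it, one can insert an open lower set followed by a closed lower set. By induction we get open lower sets $O_t$ and closed lower sets $C_t$, for dyadic $t\in\,]0,1[$, such that $B\subset O_t\subset C_t\subset\R^2\setminus A$, and $C_s\subset O_t$ for $s<t$. As in Urysohn's lemma, take $u(z)=\inf\{t:z\in O_t\}$, with $\inf\emptyset=1$.
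\end{proof}

\begin{thebibliography}{BCLP}

\bibitem[Au]{Au} J. Auslander, \emph{Generalized recurrence in dynamical systems}, Contributions to Differential Equations 3 (1964), 65--74.

\bibitem[BCL1]{BCL1} F. B\'eguin, S. Crovisier, F. Le Roux, \emph{Pseudo-rotations of the open annulus}, Bull. Braz. Math. Soc. 37 (2006), 275--306. Section numbers refer to arXiv:math/0506041.

\bibitem[BCL2]{BCL2} F. B\'eguin, S. Crovisier, F. Le Roux, \emph{Fixed point sets of isotopies on surfaces}, J. Eur. Math. Soc. 22 (2020), 1971--2046.

\bibitem[BCLP]{BCLP} F. B\'eguin, S. Crovisier, F. Le Roux, A. Patou, \emph{Pseudo-rotations of the closed annulus: variation on a theorem of J. Kwapisz}, Nonlinearity 17 (2004), 1427--1453.

\bibitem[BH]{BH} M. Bestvina, M. Handel, \emph{An area preserving homeomorphism of $T^2$ that is fixed point free but does not move any essential simple closed curve off itself}, Ergodic Theory Dynam. Systems 12 (1992), 673--676.

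\bibitem[Co]{Co} J. Conejeros, \emph{The local rotation set is an interval}, Ergodic Theory Dynam. Systems 38 (2018); arXiv:1508.02152.

\bibitem[G1]{G1} L. Guillou, \emph{Th\'eor\`eme de translation plane de Brouwer et g\'en\'eralisations du th\'eor\`eme de Poincar\'e--Birkhoff}, Topology 33 (1994), 331--351.

\bibitem[G2]{G2} L. Guillou, \emph{Free lines for homeomorphisms of the open annulus}, Trans. Amer. Math. Soc. 360 (2008); arXiv:math/0603213.

\bibitem[LC]{LC} P. Le Calvez, \emph{Une version feuillet\'ee \'equivariante du th\'eor\`eme de translation de Brouwer}, Publ. Math. Inst. Hautes \'Etudes Sci. 102 (2005), 1--98.

\bibitem[LT1]{LT1} P. Le Calvez, F. A. Tal, \emph{Forcing theory for transverse trajectories of surface homeomorphisms}, Invent. Math. 212 (2018), 619--729.

\bibitem[LT2]{LT2} P. Le Calvez, F. A. Tal, \emph{Topological horseshoes for surface homeomorphisms}, Duke Math. J. 171 (2022); arXiv:1803.04557.

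\bibitem[LR]{LR} F. Le Roux, \emph{L'ensemble de rotation autour d'un point fixe}, Ast\'erisque 350 (2013).

\bibitem[Mi]{Mi} E. Minguzzi, \emph{Normally preordered spaces and utilities}, Order 30 (2013); arXiv:1106.4457.

\bibitem[Na]{Na} L. Nachbin, \emph{Topology and order}, Van Nostrand, Princeton, 1965.

\bibitem[W]{W} J. Wang, \emph{A generalization of the line translation theorem}, Trans. Amer. Math. Soc. 366 (2014), 5903--5923. Section numbers refer to arXiv:1104.5185.

\end{thebibliography}
\end{document}
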